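\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\D}{\Delta}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\ord}{\mathcal O}
\newcommand{\nm}{\mathcal M}
\newcommand{\hh}{\mathbf h}
\newcommand{\xx}{\mathbf x}
\newcommand{\pp}{\mathfrak p}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}
\title{Twisted Alexander non-monic order of knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Friedl and Vidussi proved that the group of a non-fibered knot has a finite quotient whose twisted Alexander polynomial is not monic. We make this theorem effective. For every non-fibered knot, the order of the smallest such quotient is bounded by a tower of four exponentials in a power of the crossing number. Three exponentials suffice for hyperbolic knots. We also give two partial results on the twisted Alexander vanishing order.
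\end{abstract}

\maketitle

\section{Introduction}

Twisted Alexander polynomials, due to Lin \cite{Lin} and Wada \cite{Wada}, refine the Alexander polynomial of a knot $K$ by means of a representation of the knot group $G(K)$. For an epimorphism $f$ of $G(K)$ onto a finite group with regular representation $\rho$, one obtains a polynomial $\D_K^{\rho\circ f}(t)\in\Z[t^{\pm1}]$. If $K$ is fibered, this polynomial is \emph{monic}: it is nonzero, and its highest and lowest coefficients are $\pm1$. Moreover, its degree is then prescribed by the genus (see \cite{FK}). Friedl and Vidussi proved two converses.

\begin{theorem}[\cite{FV11}, \cite{FV13}]\label{thm:FV}
Let $K$ be a non-fibered knot.
\begin{itemize}
\item[(i)] For some $f$, the polynomial $\D_K^{\rho\circ f}(t)$ is not monic or does not have the prescribed degree.
\item[(ii)] For some $f$, it is zero.
\end{itemize}
\end{theorem}

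Ishikawa, Morifuji and Suzuki \cite{IMS1}, \cite{IMS2} study the least order $\ord(K)$ of a group as in (ii), the \emph{twisted Alexander vanishing (TAV) order}. They show that it is unbounded, compute it for a number of small knots, and point out that its dependence on invariants such as the crossing number $c(K)$ is unknown.

To certify that $K$ is not fibered, any non-monic polynomial will do. We therefore define the \emph{non-monic order} $\nm(K)$ as the least order of a finite quotient for which $\D_K^{\rho\circ f}(t)$ is not monic. Thus $\nm(K)\le\ord(K)$, and a bound on $\nm(K)$ also bounds the group in (i). We consider the following questions.

\begin{itemize}
\item[(A)] How large a finite group is needed to detect that a knot with $c$ crossings is not fibered?
\item[(B)] How large a group is needed to make the polynomial vanish, or to detect the genus?
\end{itemize}

An exhaustive search gives a computable bound, but says nothing about its growth. The proof of (i) uses Agol's method for virtual fibering. The proofs of (ii) and of genus detection \cite{FV15} use the virtual specialness of $3$-manifold groups. To our knowledge, no estimate valid for all knots has been extracted from them.

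The closest quantitative results concern the detection of knottedness. Broaddus \cite{Br} bounds the degree of a noncyclic cover of a nontrivial knot exterior. Kuperberg \cite{Ku} finds a nonabelian quotient of order $\exp(c^{O(1)})$, assuming the generalized Riemann hypothesis. In another direction, Kim and Morifuji \cite{KM} bound the number of monic $\SL_2(\C)$-characters on a curve of characters which contains a non-monic one.

Our main theorem answers (A) with a tower of fixed height. Let $\exp_j$ denote the $j$-fold iterate of the exponential function. In the following three statements, $C$ is an absolute constant.

\begin{theorem}\label{thm:main}
Let $K$ be a non-fibered knot and $c=c(K)$. Then $G(K)$ has a transitive permutation representation of degree at most $\exp_3(c^C)$ whose twisted Alexander polynomial is not monic. Moreover,
$$\nm(K)\le\exp_4(c^C),$$
and $\nm(K)\le\exp_3(c^C)$ if $K$ is hyperbolic.
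\end{theorem}

Hence a knot is fibered if and only if all covers of its exterior of degree at most $\exp_3(c^C)$ have monic Alexander polynomials. The genus does not enter this criterion. The heart of the proof is a statement about cusped hyperbolic manifolds. We write $\|\phi\|$ for the Thurston norm.

\begin{theorem}\label{thm:hyp}
Let $N$ be a compact connected orientable $3$-manifold with nonempty boundary, whose interior is hyperbolic of finite volume. Let $\phi\in H^1(N;\Z)$ be primitive and non-fibered. Suppose that $N$ is triangulated with at most $k$ tetrahedra and that $\|\phi\|\le k$, where $k\ge2$. Then there is an epimorphism $f$ of $\pi_1(N)$ onto a group of order at most $\exp_3(k^C)$ such that $\D_{N,\phi}^{\rho\circ f}(t)$ is not monic.
\end{theorem}

For (B) we have only partial answers. In particular, we do not bound $\ord(K)$ for all knots.

\begin{theorem}\label{thm:TAV}
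Let $K$ be a knot of genus $g$ and $c=c(K)$.
\begin{itemize}
\item[(i)] If some JSJ torus of the exterior has winding number zero, then $\ord(K)\le\exp_3(c^C)$.
\item[(ii)] If $K$ is hyperbolic, then $\ord(K)\le\exp_3(c^C)$, or there is a complex representation $\sigma$ of $G(K)$ with image of order at most $\exp_3(c^C)$ which detects the genus. That is, Wada's invariant of $\sigma$ has degree $(2g-1)\dim\sigma$.
\end{itemize}
\end{theorem}

The proof of Theorem \ref{thm:hyp} has two steps. Cut $N$ along a norm minimizing surface to get a sutured manifold $M$, and suppose that all polynomials up to our bound are monic. This assumption produces torsion-free, virtually abelian quotients of $\ker\phi$. In the first step, we use the integrality of ranks over such groups to turn L\"uck's approximation into an equality. It follows that certain covers of $M$ are homology products. In the second step, the vanishing of the Whitehead groups of these quotients forces a torsion function on the representation variety of $M$ to be constant near the holonomy. But if $M$ is not a product, that function vanishes at a hyperbolic structure with a totally geodesic boundary surface.

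Several ingredients come from earlier work. Combining approximation with integrality is Schick's approach to the Atiyah conjecture \cite{Sc}. The link between nonvanishing Alexander polynomials and the freeness properties of $\ker\phi$ appears, in profinite form, in Jaikin-Zapirain \cite{JZ}. Reducing a representation of bounded complexity modulo a prime is the method of \cite{Br} and \cite{Ku}. Further credits are given where they are used.

The paper is arranged as follows. Section \ref{sec:pre} fixes the notation and collects elementary lemmas. Section \ref{sec:cut} gives a small presentation of $\pi_1(M)$. Section \ref{sec:deg} contains the first step and the proof of Theorem \ref{thm:TAV}(ii). Section \ref{sec:hyp} contains the second step. In Section \ref{sec:sat} we treat satellite knots and prove Theorems \ref{thm:main} and \ref{thm:TAV}(i). Section \ref{sec:end} lists what remains open.

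\section{Preliminaries}\label{sec:pre}

\subsection{Conventions on bounds}
Fix the complexity parameter $k\ge2$. The symbol $e_j$ stands for any quantity bounded by $\exp_j(k^C)$ for an absolute constant $C$, which may change from one occurrence to the next. Thus $e_0$ is polynomial in $k$, and
$$e_j\cdot e_j=e_j,\qquad e_{j+1}^{\,e_j}=e_{j+1}.$$

Let $E$ be a number field of degree $e_1$. A finite subset of $E$ is \emph{small} if its elements have a common denominator $\delta\in\Z$ of size $e_2$, and all their conjugates have absolute value $e_2$. If $\alpha\ne0$ is small, the norm of $\delta\alpha$ is a nonzero integer of size $e_2$. Hence $\alpha^{-1}$ is small, and we have:
\begin{itemize}
\item[$(*)$] For every prime $p$ above some bound $e_2$, all nonzero elements of a given small set are units at all primes of $E$ over $p$.
\end{itemize}
By Bertrand's postulate, there is such a prime with $p=e_2$.

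\begin{lemma}\label{lem:res}
Let $g\in\Z[s]$ have degree $d\ge1$, with $g(0)\ne0$. Then for some $m=O(d^4)$, the polynomial $g$ is not a unit in $\Z[s]/(s^m-1)$.
\end{lemma}

\begin{proof}
We need $m$ such that the resultant $r_m$ of $g$ and $s^m-1$ is not $\pm1$. We may assume that $g$ is irreducible. If it is cyclotomic, then $r_m=0$ for some $m\le2d^2$. Otherwise no $r_m$ is zero, and the Mahler measure $\mu$ of $g$ satisfies $1/\log\mu=O(d^2)$ by \cite{BM}.

Replace each root of $g$ by its inverse if necessary, to get $\beta_1,\dots,\beta_d$ in the closed unit disc. Then $|r_m|=\mu^m\prod_i|1-\beta_i^m|$. Put $2\eta=(2\mu)^{-d}$. Since $|r_j|\ge1$, we have $|1-\beta_i^j|\ge2\eta$ for $1\le j\le d$. Also
$$|1-\beta_i^j|\le|1-\beta_i^{m+j}|+|1-\beta_i^m|.$$
So among $d+1$ consecutive values of $m$, each $i$ satisfies $|1-\beta_i^m|<\eta$ at most once. For one of these values, therefore, $|r_m|\ge\mu^m\eta^d=\mu^{m-d^2}2^{-d(d+1)}$. This exceeds $1$ once $m$ exceeds a constant times $d^4$.
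\end{proof}

\subsection{Twisted Alexander polynomials}
Let $N$ be a compact connected orientable irreducible $3$-manifold whose boundary is a nonempty union of incompressible tori. Put $\pi=\pi_1(N)$, let $\phi\colon\pi\to\Z$ be nonzero, and put $\Gamma=\ker\phi$. The manifold $N$ collapses to an aspherical $2$-complex of Euler characteristic zero. For a knot exterior, $\phi$ is the abelianization.

For a representation $V$ of $\pi$ over $\Z$ or $\C$, the twisted Alexander polynomial is the order of $H_1(N;V[t^{\pm1}])$. We write $\D_{N,\phi}$ when $V=\Z$ is trivial. For a transitive permutation representation, the twisted polynomial is $\D_{\tilde N,\phi}$, where $\tilde N$ is the corresponding cover. For a knot, the degree of Wada's invariant is $\dim H_1(\Gamma;V)-\dim H_0(\Gamma;V)$ whenever this is finite (see \cite{FK}).

\begin{lemma}\label{lem:basic}
\begin{itemize}
\item[(i)] For a field $\F$, the space $H_1(\Gamma;\F)$ is finite dimensional if and only if $H_2(\Gamma;\F)=0$. For $\F=\Q$, this is equivalent to $\D_{N,\phi}\ne0$.
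\item[(ii)] If $H_1(\Gamma;\F_p)$ is finite for all primes $p$, then $H_2(\Gamma)=0$, and $H_1(\Gamma)$ is torsion-free of finite rank.
\item[(iii)] If $\D_{N,\phi}$ is monic, then the abelian group $H_1(\Gamma)$ is finitely generated.
\end{itemize}
\end{lemma}

\begin{proof}
We may assume that $\phi$ is primitive. Since $\chi(N)=0$, the modules $H_1(\Gamma;\F)$ and $H_2(\Gamma;\F)$ have the same rank over $\F[t^{\pm1}]$, and the second is free. This gives (i).

In (ii), the second boundary matrix is injective modulo $p$, and hence injective. The rest follows from (i) and the universal coefficient theorem.

For (iii), the Fitting ideal of $H_1(\Gamma)$ is $\D_{N,\phi}J$, where $J$ lies in no prime of height one. Hence $\Z[t^{\pm1}]/J$ is finite, and $\Z[t^{\pm1}]/\D_{N,\phi}J$ is a finitely generated abelian group. Finally, $H_1(\Gamma)$ is a finitely generated module over this ring.
\end{proof}

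\subsection{Levels}
Choose $t\in\pi$ such that $\phi(t)$ generates $\phi(\pi)$. A \emph{level} is a finite index subgroup $L$ of $\Gamma$ which is normal in $\pi$. Its \emph{index} is $[\Gamma:L]$, and $N_L$ denotes the cover of $N$ with group $L$. Since $L$ is the kernel of $\phi$ on $L\rtimes\la t\ra$, Lemma \ref{lem:basic} applies to $L$.

We call $L$ a \emph{witness} if $H_1(L)$ is not finitely generated. A level contained in a witness is a witness. We put $L[m]=[L,L]L^m$. If $H_1(L)$ is torsion-free of finite rank $b$, then $L[m]$ is a level and $[L:L[m]]\le m^b$.

\begin{lemma}\label{lem:quot}
Let $L$ be a level of index $e_j$, where $j\ge1$. Then $\pi$ has a quotient of order $e_j$ whose kernel meets $\Gamma$ in $L$. The polynomial of its regular representation is not monic if $L$ is a witness. It is zero if $H_1(L;\Q)$ is infinite dimensional.
\end{lemma}

\begin{proof}
Put $G=\Gamma/L$. The automorphism of $G$ induced by $t$ has order $P\le|G|^{\log_2|G|}=e_j$. Divide $\pi/L$ by the central subgroup $\la t^P\ra$, and apply Lemma \ref{lem:basic} to the corresponding cover.
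\end{proof}

\section{Cutting along a norm minimizing surface}\label{sec:cut}

In Sections \ref{sec:cut} to \ref{sec:hyp}, the data $N,\phi,k$ are as in Theorem \ref{thm:hyp}, except that $\phi$ may be fibered until Section \ref{sec:hyp}. We assume that $H_1(\Gamma;\Q)$ is finite dimensional. This holds for knots, and if it fails then $\Gamma$ is already a witness. Since $H_2(\Gamma;\Q)=0$, no boundary torus lifts to $N_\Gamma$. Hence $\Gamma$ contains no $\Z^2$.

The triangulation gives a presentation of $\pi$ of deficiency one and total length $O(k)$. The \emph{length} of an element of $\pi$ refers to its generators.

\subsection{A small presentation}

\begin{proposition}\label{pro:pres}
There is a connected incompressible norm minimizing surface $R$ dual to $\phi$, with coherently oriented boundary on each torus, which has the following property. Let $(M,R_\pm,\gamma)$ be the sutured manifold obtained by cutting $N$ along $R$. Then $(M,R_-)$ is homotopy equivalent to the pair formed by the $2$-complex of a presentation
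$$\pi_1(M)=\la y_1,\dots,y_r,z_1,\dots,z_n\mid w_1,\dots,w_n\ra$$
and the wedge of the circles $y_i$. Here $r+n=e_0$, the words $w_i$ have length $e_1$, and the $y_i$ and $z_i$ have length $e_1$ in $\pi$.
\end{proposition}

\begin{proof}
By \cite[Theorem 3.3]{TW}, $\phi$ is dual to a norm minimizing normal surface $R$ with two properties. No union of its components is null-homologous. It is a sum of fundamental surfaces with nonzero homology classes, whose norms add up to $\|\phi\|$. Since $N$ is hyperbolic, there are at most $k$ summands. Each has $2^{O(k)}$ normal discs \cite{HLP}, so $R$ has $e_1$ normal discs.

The class $\phi$ factors through the graph dual to $R$. As $H_1(\Gamma;\Q)$ is finite dimensional, this graph has first Betti number one. By the first property it is a coherently oriented circle, and it has one edge because $\phi$ is primitive. So $R$ is connected.

If two adjacent boundary curves have opposite orientations, add the annulus between them and push it into the interior. This preserves $\chi(R)$, adds $O(k)$ intersections with edges, and happens at most $k+2$ times. The resulting surface is connected and norm minimizing, hence essential. We normalize it without increasing its weight.

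We now amalgamate parallel pieces, as in Lackenby \cite{La}. The surface cuts each tetrahedron into at most six \emph{core} cells, together with product cells lying between parallel normal discs. Glued along their common rectangles, the product cells form an $I$-bundle over a surface $F$ made of $e_1$ polygons. Mark the $O(k)$ edges of $\partial F$ over which this bundle meets a core cell.

Each component of $F$ has a marked edge, and $\chi(F)=\chi(M)+O(k)=O(k)$. So $F$ can be cut into discs by $O(k)$ arcs. Following a spanning forest of the dual graph, we can take each arc to cross $e_1$ polygons. Replace the product cells by the $I$-bundles over these discs, and merge consecutive unmarked boundary edges. After subdivision we get a triangulation of $M$ with $e_0$ simplices, in which $R_\pm$ are subcomplexes. Its edges are homotopic in $N$ to paths of length $e_1$.

Collapse all tetrahedra, starting from $R_+$ and leaving $R_-$ intact. Then retract $R_-$ onto a graph, and contract a maximal tree which extends a maximal tree of this graph. This gives the presentation. The numbers of the $z_i$ and of the $w_i$ agree because $\chi(M,R_-)=0$.
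\end{proof}

The values of $\phi$ on the generators of $\pi$ have size $e_1$, so we may take $t$ of length $e_1$. We identify $R$ with $R_-$, and regard $M$ as a subset of $N_\Gamma$. The Fox matrix
$$A=(\partial w_i/\partial z_j)\in\mathrm M_n(\Z[\pi_1(M)])$$
is the only differential in the chain complex of $(M,R_-)$. Thus $H_*(M,R_-;V)=0$ if and only if $A$ is invertible in the representation $V$.

For a level $L$, let $R_L$ and $M_L$ be the preimages of $R$ and $M$ under $N_L\to N_\Gamma$. We call $L$ \emph{homologically fibered} if $H_1(L)$ is finitely generated of rank $[\Gamma:L]\|\phi\|+1$.

\begin{lemma}\label{lem:hf}
Let $L$ be a level such that $H_1(L;\Q)$ is finite dimensional, and put $G=\Gamma/L$.
\begin{itemize}
\item[(i)] The group $\pi_1(R)$ maps onto $G$, and $b_1(L)\le|G|\,\|\phi\|+1$.
\item[(ii)] If $L$ is homologically fibered, then the pairs $(N_\Gamma,R)$ and $(M,R_\pm)$ have zero homology and cohomology with coefficients in every $\Z[G]$-module.
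\end{itemize}
\end{lemma}

\begin{proof}
(i) Consider the graph dual to all lifts of $R$ in $N_L$. It has finite first Betti number and a free cocompact action of $t$, so it is a two-ended tree. Each vertex has an incoming and an outgoing edge, so the graph is a coherently oriented line. Hence $R_L$ is connected, and $b_1(R_L)=|G|\,\|\phi\|+1$.

If $H_1(L;\F)$ is finite dimensional for a field $\F$, it is carried by a compact set, which can be translated to either side of $R_L$. By the Mayer--Vietoris sequence, $H_1(R_L;\F)\to H_1(L;\F)$ is onto.

(ii) By Lemma \ref{lem:basic}, this map is now an isomorphism for every $\F$, and $H_2(L;\F)=0$. Hence $H_*(N_L,R_L)=0$. So each of the two halves of $N_L$ is acyclic relative to $R_L$, and the same holds for the translates of $R_L$. By excision, $M_L$ is acyclic relative to either end. The chain complexes of these pairs are bounded acyclic complexes of free $\Z[G]$-modules, and are therefore contractible.
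\end{proof}

\subsection{The holonomy}

\begin{lemma}\label{lem:hol}
The holonomy has a lift $h\colon\pi\to\SL_2(E)$, where $E\subset\C$ has degree $e_1$ and is stable under complex conjugation. The entries of the matrices $h(g)$ and $\bar h(g)$, for $g$ of length $e_1$, form a small set.
\end{lemma}

\begin{proof}
Choose a nontrivial element of length $O(k)$ in each cusp group. Let $u$ be one of them, and let $g$ be a generator which moves the fixed point of $u$. Conjugate a lift of the holonomy so that $h(u)=\pm\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ and $h(gug^{-1})$ is lower triangular.

By Thurston's theorem, the traces of the chosen peripheral elements are local coordinates on the character variety (see \cite{Ka}). So $h$ is an isolated solution of the relations of $\pi$, the normalization, and the equations setting these traces equal to $\pm2$. This is an integral system whose number of variables, degrees and logarithmic heights are $e_0$. By the arithmetic B\'ezout inequality \cite[Section 2]{KPS}, an isolated solution of such a system has degree $e_1$ and logarithmic height $e_1$. Let $E$ be generated by its coordinates and their complex conjugates. The generators then have small entries, and so do products of $e_1$ generators.
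\end{proof}

This lemma does not involve $\phi$.

\section{Degrees of twisted Alexander polynomials}\label{sec:deg}

\subsection{Deep levels}
The following is the quantitative form of L\"uck's argument \cite{Lu}.

\begin{lemma}\label{lem:luck}
There is $\varrho=e_1$ with the following property. Let $L$ be a level containing no nontrivial element of length at most $\varrho$, and put $G=\Gamma/L$. Then the kernel of $A$ on $\Q[G]^n$ has dimension less than $|G|$.
\end{lemma}

\begin{proof}
We may assume $n\ge1$. Let $\kappa=e_1$, with $\kappa\ge2$, bound the total length of the $w_i$. Then $A$ has norm at most $\kappa$ in every unitary representation. Let $\mu$ be the spectral measure of $AA^*$ on $\ell^2(\pi_1M)^n$. It has mass $n$.

A taut sutured manifold is $\ell^2$-acyclic relative to $R_-$ \cite[Theorem 1.1]{Her}, so $\mu(\{0\})=0$. For an integral matrix over a residually finite group, $\int_{\lambda>0}\log\lambda\,d\mu\ge0$ by \cite{Lu}. For $\epsilon=\kappa^{-6n}$, this gives
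$$\mu([0,\epsilon])\le\frac{n\log\kappa^2}{\log(1/\epsilon)}=\frac13.$$
Put $d=\lceil\kappa^{6n+2}\log3n\rceil=e_1$ and $q(\lambda)=(1-\lambda/\kappa^2)^d$. Then $\int q\,d\mu\le2/3$.

Let $\varrho$ bound the lengths of the group elements occurring in $q(AA^*)$. For $L$ as in the statement, the trace of $q(AA^*)$ on $\C[G]^n$ equals $|G|\int q\,d\mu$. This trace is at least the dimension of the kernel.
\end{proof}

We call a level \emph{deep} if it has index $e_2$ and contains no nontrivial element of length at most $\varrho$.

Put $\hh=(h,\bar h)\colon\pi\to\SL_2(E)^2$. Take a prime $\pp$ of $E$ over a sufficiently large prime $p=e_2$. Its residue field $\F_q$ has order $e_2$. Let $\hh_\pp$ be the reduction of $\hh$. By Lemma \ref{lem:hol} and $(*)$, the level
$$L_\pp=\Gamma\cap\ker\hh_\pp$$
is deep.

For a level $L$, put $G=\Gamma/L$, $H=H_1(L)$ and $B=\Gamma/[L,L]$. Right multiplication by $A$ is an endomorphism of $\Z[B]^n$, which is a free left $\Z[H]$-module of rank $n|G|$. Let $D_L\in\Z[H]$ be its determinant. This endomorphism is the differential of $(M_L,R_L)$ with coefficients in $\Z[H]$.

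Suppose that $L$ is deep and that $\pi_1(R)$ maps onto $G$. Then we can take as coset representatives words of length at most $|G|$ in the $y_i$. So every element of the support of $D_L$ is represented by a word of length $e_2$ in the $y_i$ and $z_i$.

The first assertion below extends the classical fact that $F/[L,L]$ is torsion-free for a normal subgroup $L$ of a free group $F$.

\begin{lemma}\label{lem:tf}
Let $L$ be a deep level such that $H_1(L;\F_\ell)$ is finite for all primes $\ell$. Then $B$ is torsion-free and $D_L\ne0$.
\end{lemma}

\begin{proof}
The group $H$ is torsion-free by Lemma \ref{lem:basic}. Suppose that $b\in B$ has prime order $\ell$. Then $b\notin H$. Let $\Lambda\subset\Gamma$ be the preimage of $\la b\ra H$. The element $b$ generates $\Lambda/L\cong\Z/\ell$, so it has order $\ell$ in $H_1(\Lambda)$. Hence $H_2(\Lambda;\F_\ell)\ne0$. Since there is no homology in degree three, the inclusion $\F_\ell\subset\F_\ell[\Lambda/L]$ embeds this group in $H_2(L;\F_\ell)=0$. This is a contradiction.

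The rational group ring of a torsion-free, virtually polycyclic group is a domain \cite{FS}. Applying this to finitely generated subgroups, we see that $\Q[B]$ is a domain. Let $\Q(H)$ be the fraction field of $\Q[H]$. The localization $\Q(H)\otimes_{\Q[H]}\Q[B]$ is a domain of dimension $|G|$ over $\Q(H)$, and hence a division ring. So the dimension over $\Q(H)$ of the kernel of $A$ is a multiple of $|G|$.

Specializing $H$ to $1$ cannot decrease this dimension. By Lemma \ref{lem:luck} it is less than $|G|$, so it is zero.
\end{proof}

\subsection{A character of full degree}
Let $L$ be a deep level. The Reidemeister--Schreier method, followed by Tietze moves, gives a presentation of $L\rtimes\la t\ra$ with generators $t,u_1,\dots,u_s$, where $u_i\in L$, and with $s$ relators. Its total length is $e_2$. Elements of $L$ of length $e_2$ are words of length $e_2$ in these generators. Hence $H$ is the cokernel of an $s\times s$ matrix $\mathcal A$ over $\Z[t^{\pm1}]$. The minors of $\mathcal A$ have degree $e_2$ and coefficients of size $e_3$. We put $\D=\det\mathcal A$.

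We need a character which is nonzero on $D_L$ and on all its translates by $t$. We arrange for the translates of the character to be its Galois conjugates.

\begin{proposition}\label{pro:char}
Let $L$ be as in Lemma \ref{lem:tf}. There is a character $\psi\colon L\to\C^\times$ of finite order $m=e_3$ such that $\psi\circ t$ is a Galois conjugate of $\psi$, and $H_*(N_L,R_L;\C_{\psi'})=0$ for every Galois conjugate $\psi'$ of $\psi$.
\end{proposition}

\begin{proof}
Normalize $\D\ne0$ to be a polynomial with $\D(0)\ne0$. Let $v$ be a row vector representing the difference of two distinct elements of the support of $D_L$. We can take its degree and coefficients to be $e_2$.

Since $H$ is torsion-free, some coordinate $u$ of $v\,\mathrm{adj}(\mathcal A)$ is not divisible by $\D$ in $\Q[t^{\pm1}]$. Multiply $u$ by a power of $t$ and by a power of the leading coefficient of $\D$, and divide by $\D$. We obtain a nonzero remainder $u'\in\Z[t]$, with $\deg u'<\deg\D$ and with coefficients of size $e_3$. These bounds are uniform in $v$. So there is an integer $a=e_3$, coprime to $\D(0)$, such that $0<|u'(a)|<|\D(a)|$ for all these remainders.

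Since $a$ is coprime to $\D(a)$, the group $\bar H=H/(t-a)H$ is finite of order $|\D(a)|$. If $v$ vanished in $\bar H$, then $\D(a)$ would divide $u(a)$ in $\Z[1/a]$. It would then divide $u'(a)$ in $\Z$, which is impossible. So the support of $D_L$ injects into $\bar H$.

As $D_L\ne0$, some character $\psi$ of $\bar H$ has $\psi(D_L)\ne0$. Then $\psi'(D_L)\ne0$ for every Galois conjugate $\psi'$ of $\psi$. Since $\psi\circ t=\psi^a$, the set of these conjugates is stable under $t$. It is also stable under inversion.

Consequently every translate of $M_L$ is $\psi'$-acyclic relative to its lower end. By Poincar\'e duality it is also $\psi'$-acyclic relative to its upper end. The assertion follows by excision.
\end{proof}

The next lemma is a case of K.~S.~Brown's multiplicativity of Euler characteristics \cite[Chapter IX]{Bro}, stated for each character separately.

\begin{lemma}\label{lem:euler}
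Suppose that neither $L$ nor $L[m]$ is a witness. Then for each character $\psi$ of $L/L[m]$, the Euler characteristic of $H_*(L;\C_\psi)$ is $1-b_1(L)$. In particular,
$$1-b_1(L[m])=[L:L[m]]\,(1-b_1(L)).$$
\end{lemma}

\begin{proof}
Let $O=\Z[e^{2\pi i/m}]$. By Lemma \ref{lem:basic}, $H_*(L[m])$ is finitely generated. By the Hochschild--Serre spectral sequence, so is $H_*(L;O_\psi)$. By universal coefficients, the Euler characteristic over $\C$ equals the one over any residue field of $O$.

Two characters whose ratio has $\ell$-power order agree in a residue field of characteristic $\ell$. So they give the same Euler characteristic. Removing one prime at a time from the order of $\psi$, we reach the trivial character. Summing over $\psi$ gives the last formula.
\end{proof}

\begin{corollary}\label{cor:deep}
Let $L$ be a deep level. Then $L$ is homologically fibered, or there is a witness of index $e_3$.
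\end{corollary}

\begin{proof}
Suppose that $L$ is not a witness, and take $\psi$ and $m$ from Proposition \ref{pro:char}. By Lemma \ref{lem:hf}(i), the level $L[m]$ has index $e_3$. If it is not a witness, Lemma \ref{lem:euler} gives $1-b_1(L)=\chi(R_L)=-|G|\,\|\phi\|$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:TAV}(ii)}
The exterior of $K$ has a triangulation with $O(c)$ tetrahedra \cite{HLP}, and $\|\phi\|=2g-1\le c$. So we may take $k=O(c)$. Put $L=L_\pp$.

First suppose that $H_1(L;\F_\ell)$ is finite for all primes $\ell$. Take $\psi$ and $m$ from Proposition \ref{pro:char}, and choose $P\le m$ with $\psi\circ t^P=\psi$. Extend $\psi$ to $L\rtimes\la t^P\ra$ by $t^P\mapsto1$, and let $\sigma$ be the induced representation of $\pi$. It has dimension $P|G|$. It kills $L[m]$, and it kills any power of $t^P$ which is central modulo $L[m]$. So its image has order $e_3$. Finally,
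$$H_*(\Gamma;\sigma)\cong\bigoplus_{j=0}^{P-1}H_*(L;\C_{\psi\circ t^j})\cong\bigoplus_{j=0}^{P-1}H_*(R_L;\C_{\psi\circ t^j}).$$
Hence Wada's invariant has degree $P|G|(2g-1)$.

Now suppose that $V=H_1(L;\F_\ell)$ is infinite for some $\ell$. If $\D=0$, then $\ord(K)=e_2$ by Lemma \ref{lem:quot}. Otherwise $\ell$ divides $\D\ne0$, so $\ell=e_3$. Choose $P=e_2$ with $t^P$ central modulo $L$, and put $j=|G|\,\|\phi\|+2$.

The $\F_\ell[t^{\pm1}]$-module $V$ has positive rank and $s$ generators. So the $\pi$-module $V/(t^P-1)^jV$ has dimension between $j$ and $sPj$. The kernel $L'$ of the map from $L$ onto it is a level of index $e_3$. The group $\pi_1(R_L)$ has rank $j-1$, so it does not map onto $L/L'$. Hence $\pi_1(R)$ does not map onto $\Gamma/L'$. By Lemma \ref{lem:hf}(i), $H_1(L';\Q)$ is infinite dimensional, and Lemma \ref{lem:quot} gives $\ord(K)=e_3$. \qed

\section{Non-monic polynomials of hyperbolic manifolds}\label{sec:hyp}

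By Lemma \ref{lem:quot}, Theorem \ref{thm:hyp} follows from the next statement.

\begin{theorem}\label{thm:witness}
If $\phi$ is not fibered, then there is a witness of index $e_3$.
\end{theorem}

We shall use three deep levels in the proof. By Corollary \ref{cor:deep}, \emph{we may assume that each of them is homologically fibered}. Applying this to $L_\pp$, we get $H_*(M,R_\pm;\Z)=0$ from Lemma \ref{lem:hf}(ii). By the same lemma, $A$ is invertible in the adjoint representation of $\hh_\pp$. It is therefore invertible in the adjoint representation of $\hh$.

\subsection{A nonconstant torsion function}
For a pair $\xx=(x,x')$ of representations of $\pi_1(M)$ in $\SL_2$ over a commutative ring, put
$$\tau(\xx)=\det\,(x\otimes x')(A).$$
To find a zero of $\tau$, we look for two different representations which agree on $\pi_1(R)$. Long \cite{Lo} used totally geodesic surfaces in a similar way to prove separability.

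\begin{proposition}\label{pro:klein}
The function $\tau^2-1$ is not identically zero on any neighborhood of $\hh$ in $\mathrm{Hom}(\pi_1(M),\SL_2(\C)^2)$.
\end{proposition}

\begin{proof}
\emph{Step 1. Every incompressible annulus $S\subset M$ with $\partial S\subset R_-$ is parallel into $R_-$. The same holds for $R_+$.}

Since $H_2(M,R_-;\F_2)=0$, the annulus cuts off a submanifold $W$ with $\partial W=S\cup F$, where $F\subset R_-$. Since $H_*(M,R_-)=0$, the Mayer--Vietoris sequence shows that $H_*(S,\partial S)\to H_*(W,F)$ is a split surjection. The class of $S$ maps to zero. So $H_2(W,F)=0$, and $H_1(W,F)$ is $0$ or $\Z$.

On the other hand, $\chi(W,F)=-\chi(F)/2\ge0$, because $F$ has no disc component. Hence $H_1(W,F)=0$ and $F$ is an annulus. Now $W$ is irreducible with torus boundary, and $\pi_1(W)\subset\Gamma$ contains no $\Z^2$. So $W$ is a solid torus, and $F$ is longitudinal. This proves Step 1.

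By the annulus theorem \cite{Ja}, there is no essential singular annulus in $(M,R_-)$ or $(M,R_+)$ either. A boundary curve in $\gamma$ can be slid into $R_-$ or $R_+$. So the same holds for $(M,R_-\cup\gamma)$ and $(M,R_+\cup\gamma)$.

\emph{Step 2. The restriction of $h$ is a geometrically finite uniformization of the pared manifold $(M,\gamma)$.}

A finitely generated subgroup of $\pi$ is geometrically finite or is a virtual fiber group (see \cite[Chapter 4]{AFW}). If $\pi_1(M)\subset\Gamma$ were a virtual fiber group, then $\Gamma$ would be finitely generated, and $\phi$ would be fibered.

It remains to locate the parabolics. Take a free homotopy in $N$ from an essential loop in $M$ to a loop in $\gamma$, meeting $R$ in as few circles as possible. If it met $R$, Step 1 would let us remove the last circle. So every parabolic element of $\pi_1(M)$ is conjugate in $\pi_1(M)$ into $\gamma$.

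\emph{Step 3. There is a geometrically finite uniformization $x$ of $(M,\gamma)$ which is real on $\pi_1(R_-)$ but not on $\pi_1(M)$.}

This is Thurston's doubling argument. Double $M$ along $R_-$ only, and take the doubled annuli of $\gamma$ as the parabolic locus. An essential torus, or an essential annulus with both ends in this locus, would give an essential torus in $M$ or an essential annulus in $(M,R_-\cup\gamma)$. So the double is a pared Haken manifold.

By Thurston's hyperbolization theorem, it has a geometrically finite uniformization. Such uniformizations are parametrized by the conformal structures on the two copies of $R_+$ (see \cite{Ka}, \cite[Chapter 7]{CM}). Choose mirror image structures. Then the reflection of the double is realized by an isometry, and $R_-$ is totally geodesic.

Let $x$ be the restriction of this uniformization to $\pi_1(M)$, normalized so that the reflection acts as complex conjugation. Then $x(\pi_1R_-)\subset\mathrm{PSL}_2(\R)$. If $x(g)$ is real, then $g$ is fixed by the reflection of $\pi_1(M)*_{\pi_1(R_-)}\pi_1(M)$, so $g\in\pi_1(R_-)$. Since $M$ is not a product, $\pi_1(M)\ne\pi_1(R_-)$. This proves Step 3.

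\emph{Step 4.} By Marden's isomorphism theorem, two geometrically finite uniformizations of an oriented pared manifold are quasiconformally conjugate (see \cite[Chapter 7]{CM}). Scale the Beltrami differential of a conjugacy from $h$ to $x$, and lift to $\SL_2(\C)$. We get a holomorphic family $x_u$ over a disc, with $x_0=h$, in which some $x_{u_0}$ is conjugate to a lift of $x$. Denote this lift by $x$ again.

Consider the self-dual representation $V=x\otimes\bar x\cong\mathrm{Hom}(x,\bar x)$. The identity matrix is invariant under $\pi_1(R_-)$, but not under $\pi_1(M)$. Hence $H^1(M,R_-;V)\ne0$, and $\tau(x,\bar x)=0$. The real analytic function $u\mapsto\tau(x_u,\overline{x_u})^2$ vanishes at $u_0$. So it is not identically $1$ near $0$.
\end{proof}

\subsection{Passing to a finite ring}

\begin{proposition}\label{pro:finite}
There are a deep level $L$, a finite commutative ring $U$, and a homomorphism $\sigma\colon\Gamma/L\to\SL_4(U)$ such that $\det\sigma(A)\ne1$.
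\end{proposition}

\begin{proof}
\emph{Coordinates.} The nilpotent matrices
$$n_1=\begin{pmatrix}0&1\\0&0\end{pmatrix},\quad n_2=\begin{pmatrix}0&0\\1&0\end{pmatrix},\quad n_3=\begin{pmatrix}1&1\\-1&-1\end{pmatrix}$$
form a basis of $\mathfrak{sl}_2(\Z)$. So $(1+a_1n_1)(1+a_2n_2)(1+a_3n_3)$ gives local coordinates at the identity of $\SL_2$ in every characteristic. Let $\epsilon$ be the resulting polynomial map from six variables to $\SL_2^2$. We deform $\hh$ by
$$y_i\mapsto\epsilon(Y_i)\hh(y_i),\qquad z_i\mapsto\epsilon(Z_i)\hh(z_i).$$
Each relator imposes six polynomial equations, given by the entries $11$, $12$ and $21$ in both factors. Their Jacobian with respect to $Z$ at the origin is $A$ in the adjoint representation of $\hh$, which is invertible.

Multiplying by its inverse, we write the equations as $Z=\Phi(Y,Z)$. Every monomial of $\Phi$ contains a $Y$-variable or is at least quadratic in $Z$. The polynomials $\Phi$ and $\tau$ have $e_0$ variables, degree at most $d=e_1$, and small coefficients. Let $Z(Y)$ be the power series solution, and put
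$$\theta(Y)=\tau(Y,Z(Y))^2-1.$$
By Proposition \ref{pro:klein}, $\theta\ne0$. Let $j\ge0$ be its order of vanishing at the origin.

\emph{Bounds.} Restrict $Y$ to a generic line through the origin. The graph of $Z(Y)$ over this line is a smooth branch of an irreducible curve of degree at most $d^{6n}$. This curve is not contained in the hypersurface $\tau^2=1$. By B\'ezout's theorem, $j\le2d^{6n+1}=e_1$.

The coefficients of $Z(Y)$ up to degree $j$ are small. Indeed, let $\delta$ be a common denominator of the coefficients of $\Phi$. Then $\delta^{-1}\Phi(\delta^2Y,\delta Z)$ has integral coefficients, and hence so does $\delta^{-1}Z(\delta^2Y)$. Next, fix an embedding of $E$ in $\C$, and let $S=e_2$, with $S\ge1$, bound the sum of the absolute values of the coefficients of $\Phi$. The iterates of $Z\mapsto\Phi(Y,Z)$, starting from $0$, are bounded by $S^{-1}$ on the polydisc $|Y|\le S^{-2}$. They converge formally to $Z(Y)$. Cauchy's estimate bounds the coefficients up to degree $j$ by $S^{2j}=e_2$.

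It follows that the coefficients of $\theta$ in degree $j$ are small. Using $(*)$, choose $p=e_2$ again, so large that the coefficients of $\Phi$ and $\tau$ are integral at $\pp$, and that a coefficient of $\theta$ in degree $j$ is a unit at $\pp$. The new level $L_\pp$ is deep, so we may assume that it is homologically fibered. Put
$$U=\F_q[Y]/(Y)^{j+1},\qquad|U|\le q^{(j+1)^{6r}}=e_2.$$
Our formulas define a lift $\xx\colon\pi_1(M)\to\SL_2(U)^2$ of $\hh_\pp$ with $\tau(\xx)^2\ne1$.

\emph{Extension to $\Gamma$.} Let $V$ be the adjoint representation of $\hh_\pp$. By Lemma \ref{lem:hf}(ii), the three groups $\pi_1(R)\subset\pi_1(M)\subset\Gamma$ have $H^2(\,\cdot\,;V)=0$, and restriction identifies their spaces of $1$-cocycles. By induction on the powers of the maximal ideal of $U$, restriction identifies their sets of lifts of $\hh_\pp$ to $\SL_2(U)^2$. In particular, $\xx$ extends to $\Gamma$. Let $L\subset L_\pp$ be the kernel of the extension. It has index $e_2$.

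We check that $L$ is normal in $\pi$. Any lift of $\hh_\pp$ on $\pi_1(R)$ has the form $y_i\mapsto\epsilon(Y_i')\hh_\pp(y_i)$, with $Y'$ in the maximal ideal of $U$. So it is obtained from $\xx$ by the endomorphism $Y\mapsto Y'$ of $U$. By uniqueness, the same holds for lifts on $\Gamma$. Hence every lift on $\Gamma$ kills $L$. For $g\in\pi$, the map
$$u\mapsto\hh_\pp(g)^{-1}\,\xx(gug^{-1})\,\hh_\pp(g)$$
is such a lift, so $gLg^{-1}\subset L$.

Thus $L$ is a deep level. Let $\sigma$ be the tensor product of the two components of $\xx$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:witness}}
Take $L$ and $\sigma$ from Proposition \ref{pro:finite}. We may assume that $L$ is homologically fibered. By Lemma \ref{lem:tf}, the group $B=\Gamma/[L,L]$ is finitely generated, torsion-free and virtually abelian. The Whitehead group of such a group is zero, by Farrell and Hsiang \cite{FH}.

Suppose that $D_L$ is a unit of $\Z[H]$. Then $A$ is invertible over $\Z[B]$, and its class in $K_1(\Z[B])$ is that of $\pm b$ for some $b\in B$. Applying $\sigma$, we get $\det\sigma(A)=\det(\pm\sigma(b))=1$, a contradiction. So $D_L$ is not a unit. Its augmentation is $\pm1$ by Lemma \ref{lem:hf}(ii). Hence $D_L$ has at least two terms.

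We have $H=H_1(M_L)$. The presentation of Proposition \ref{pro:pres} gives a model of $M_L$ with $e_2$ cells, attached along paths of length $e_1$. By Cramer's rule, $H^1(M_L;\Q)$ has a basis of $e_2$ integral cocycles $\xi_i$ whose values on edges have size $e_3$. So there is $T=e_3$ such that $|\xi_i|\le T$ on the support of $D_L$. The homomorphism
$$\xi=\sum_i(2T+1)^i\xi_i\colon H\to\Z$$
is injective on this support. It sends $D_L$ to a Laurent polynomial of degree $e_3$ with at least two terms.

By Lemma \ref{lem:res}, there is $m=e_3$ such that $D_L$ is not a unit in $\Z[H/mH]$. Equivalently, $A$ is not invertible over $\Z[\Gamma/L[m]]$. By Lemma \ref{lem:hf}(ii), the level $L[m]$ is not homologically fibered.

If $L[m]$ were not a witness, Lemma \ref{lem:euler} would show that it is homologically fibered, because $L$ is. Hence $L[m]$ is a witness. Its index is $|G|\,m^{b_1(L)}=e_3$. \qed

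\section{Satellite knots}\label{sec:sat}

Let $N$ be the exterior of a nontrivial knot $K$, and take $k=O(c)$. By Kneser--Haken finiteness, $N$ has $O(c)$ JSJ pieces $N_v$. Each can be triangulated with $O(c)$ tetrahedra \cite[Lemma 2]{Br}.

Each piece is hyperbolic, a torus knot exterior, a cable space or a composing space \cite{Ja}. The multiplicities of the singular fibers are $e_1$. For a torus knot exterior, they are bounded in terms of the degree of the Alexander polynomial. For a cable space, the multiplicity is the order of the first homology relative to one boundary torus.

We use Hempel's gluing construction \cite{He}. Suppose that each $N_v$ is given a regular cover of degree $d_v$, and that on each JSJ torus the two adjacent covers induce the same subgroup. Put $d=\prod_vd_v$, and take $d/d_v$ copies of the cover of $N_v$. Each JSJ torus then has equally many lifts on its two sides. Gluing these in pairs and taking a component, we obtain a connected cover $\tilde N$ of degree at most $d$, made of copies of the given covers.

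\begin{lemma}\label{lem:pieces}
There is an odd prime $p=e_2$ such that each $\pi_1(N_v)$ has a nonabelian quotient $Q_v$ of order $e_2$, whose kernel meets each peripheral subgroup $\Z^2$ in $p\Z^2$. If $N_v$ is hyperbolic, then the image of each primitive peripheral element fails to commute with one of its conjugates.
\end{lemma}

\begin{proof}
Let $N_v$ be hyperbolic. Reduce the representation of Lemma \ref{lem:hol} modulo the ideal $(p)$, and divide by $\pm1$. A peripheral subgroup maps to the matrices $\pm(1+(i+j\omega)n)$ with $i,j\in\Z$, where $n$ is nilpotent and $\omega$ is not real. Let $n'$ be a conjugate of $n$ by a generator, such that $\mathrm{tr}(nn')\ne0$. By $(*)$, we may assume that $\omega$ is integral, and that $\omega-\bar\omega$ and $\mathrm{tr}(nn')$ are units, at all primes over $p$.

If $i+j\omega$ lies in all these primes, then so does $i+j\bar\omega$, and hence $p$ divides $i$ and $j$. Otherwise, modulo one of these primes, $1+(i+j\omega)n$ does not commute with $1+(i+j\omega)n'$. This proves both assertions.

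Let $N_v$ be Seifert fibered. Its base orbifold group is a triangle group of type $(a,b,\infty)$ or $(a,\infty,\infty)$, or a planar subgroup of index $O(c)$ in $\mathrm{PSL}_2(\Z)$. It has a faithful projective representation with parabolic boundary elements and with small entries in a cyclotomic field of degree $e_1$. Reduce it modulo $(p)$ as above. The image is nonabelian, and the boundary elements have order $p$. Take the product with the map to $H_1(N_v;\F_p)$. There the regular fiber is nonzero, because $p$ exceeds the multiplicities.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:TAV}(i)]
Suppose that $\phi$ vanishes on the JSJ torus $T$. Glue the covers of Lemma \ref{lem:pieces} to get a cover $\tilde N$ of degree $e_2$. Since the $Q_v$ are nonabelian, each component of $\tilde N$ cut along the lifts of $T$ is adjacent to at least two of these lifts. So the dual graph contains a cycle, and some lift $\tilde T$ is nonseparating.

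The torus $\tilde T$ lifts to the infinite cyclic cover of $\tilde N$. It is nonzero in the rational second homology of that cover, because it is nonzero in that of $\tilde N$. By Lemma \ref{lem:basic}(i), $\D_{\tilde N,\phi}=0$. The same holds for the normal closure of $\tilde N$, which has degree $e_3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The hyperbolic case is Theorem \ref{thm:hyp}. In general, it suffices to find a cover $\tilde N$ of degree $e_3$ such that the first homology of its infinite cyclic cover is not finitely generated. This property passes to the normal closure, which has degree $e_4$, and Lemma \ref{lem:basic}(iii) applies to both covers.

By the preceding proof, we may assume that $\phi$ is nonzero on every JSJ torus $T$. Choose a basis $\lambda_T,\mu_T$ of $\pi_1(T)$ with $\phi(\lambda_T)=0$ and $\phi(\mu_T)=w_T>0$. Schubert's genus inequality gives $w_T\le c$.

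Let $\phi_v$ be the restriction of $\phi$ to $N_v$, and put $\Gamma_v=\ker\phi_v$. We have $\|\phi\|=\sum_v\|\phi_v\|$, and $\phi$ is fibered if and only if every $\phi_v$ is \cite{EN}. In a Seifert piece, the regular fiber has nonzero linking number with the corresponding companion knot. So $\phi_v$ is nonzero on the fiber, and $\phi_v$ is fibered. Hence some hyperbolic piece $N_1$ has $\phi_1$ non-fibered. By Theorem \ref{thm:witness}, it has a witness $L^*$ of index $m=e_3$.

Each piece has a level $L_v$ of index $e_2$ such that $\Gamma_v/L_v$ is not cyclic and each adjacent $\lambda_T$ has order $p$ in it. For a hyperbolic piece, take the kernel of $\Gamma_v\to Q_v$. For a Seifert piece, $\Gamma_v$ is the free group of a fiber surface, of rank between $2$ and $c+1$. Take the kernel of the map onto its largest quotient of exponent $p$ and nilpotency class two.

\emph{Claim. If $L_v$ is not a witness, then $\lambda_T^p$ is primitive in $H_1(L_v)$.}

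Let $X$ be the cover with group $L_v$. Since $\Gamma_v/L_v$ is not cyclic, $X$ has at least two boundary cylinders. Choose an arc from the cylinder carrying $\lambda_T^p$ to another one. Suppose that $\lambda_T^p$ bounds a $2$-chain modulo a prime $\ell$. Translate this chain by large positive and negative powers of $\mu_T$. The two translates miss the arc. Together with the annulus between their boundaries, they form a $2$-cycle which meets the arc once. Hence $H_2(L_v;\F_\ell)\ne0$, contrary to Lemma \ref{lem:basic}(i). This proves the claim.

If some $L_v$ is a witness, put $L_v'=L_v$ for all $v$. Otherwise put $L_1'=L_1[m]\cap L^*$, and $L_v'=L_v[m]$ for $v\ne1$. By the claim, each $\lambda_T$ then has order $pm$ modulo the adjacent $L_v'$. Moreover $b_1(L_v)=e_2$, by Lemma \ref{lem:hf}(i) or by Schreier's formula. In both cases, the $L_v'$ have index $e_3$, one of them is a witness, and all the $\lambda_T$ have the same order $o$.

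By Lemma \ref{lem:quot}, each $\pi_1(N_v)$ has a quotient $G_v$ of order $e_3$ whose kernel meets $\Gamma_v$ in $L_v'$. Put
$$P=\prod_v|G_v|\prod_Tw_T=e_3,$$
and intersect each of these kernels with $\phi^{-1}(P\Z)$. The resulting normal subgroups have index $e_3$, and still meet $\Gamma_v$ in $L_v'$. On both sides of $T$, they induce the subgroup $\la\lambda_T^o,\mu_T^{P/w_T}\ra$.

Gluing gives a cover $\tilde N$ of degree $e_3$. Its infinite cyclic cover consists of finitely many pieces, with groups $L_v'$, glued along finitely many open annuli. One of the $H_1(L_v')$ is not finitely generated. By the Mayer--Vietoris sequence, neither is the first homology of the union.
\end{proof}

\section{Concluding remark}\label{sec:end}

{\bf (I)} Two of the three exponentials in Theorem \ref{thm:hyp} are spent on constructing a deep level. The third comes from passing to an abelian cover of it. We have not computed $C$, and we do not claim that the heights of the towers are optimal. The virtual fibering theorem enters only through the proof of Herrmann's qualitative theorem quoted in Lemma \ref{lem:luck}, and it contributes nothing to the bounds.

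{\bf (II)} A witness $L$ may have finite dimensional rational homology. In that case its polynomial is non-monic but nonzero. So our argument leaves the following open.

\begin{question}
Is $\ord(K)$ bounded, for all non-fibered knots $K$, by a tower of fixed height in $c(K)$? Is the genus of every knot detected by a finite group whose order satisfies such a bound?
\end{question}

By Theorem \ref{thm:TAV}(ii), every hyperbolic knot satisfies at least one of these two bounds.

\end{document}
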